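# A Short Correctness Proof for Lattice-Theoretical Strategy Iteration

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baldan, Eggert, König and Padoan introduced two strategy iteration algorithms for least fixpoints of non-expansive functions over complete MV-chains, one working from above and one from below. The hard step in their correctness proof is that a stable improvement for the maximising player increases the least fixpoint, which they derive from a theory of finitary approximations. We prove it directly, with one application of the Knaster–Tarski theorem. We also include a compact proof of the minimality test used from above, so that both algorithms are verified from first principles. From below, the original proof tacitly requires the functions in the decomposition to be non-expansive. An example with three values shows that the theorem is false without this requirement.

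## 1 Introduction

Strategy iteration solves a game by repeatedly evaluating a strategy of one player and revising it in the light of the values found. It goes back to work on Markov decision processes [10] and stochastic games [9]. Baldan, Eggert, König and Padoan [4] gave it an abstract form. The task is to compute the least fixpoint $\mu f$ of a non-expansive function $f:\mathbb M^Y\to\mathbb M^Y$, where $Y$ is finite and $\mathbb M$ is a complete MV-chain, such as $[0,1]$. Each coordinate of $f$ is presented as a minimum, or each as a maximum, of finitely many options. A strategy $C$ selects one option per coordinate, which defines a function $f_C$.

The main result of [4] is that two algorithms terminate with $\mu f$: one improves the strategy of player Min and descends, the other improves the strategy of player Max and ascends.

**Motivating example.** Suppose that Max has a single position, where he can either collect payoff $1$ or loop. The options are $h(x)=1$ and $h'(x)=x$. At the value $\mu h=1$ they look equally good, and yet $\mu h'=0$. Hence $\mu f_C\sqsubseteq f_{C'}(\mu f_C)$ does not imply $\mu f_C\sqsubseteq\mu f_{C'}$. For this reason Max is restricted to *stable* improvements, which change a choice only where the new option looks strictly better.

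One must then show that stability suffices. This asks for a lower bound on a least fixpoint, whereas pre-fixpoints give upper bounds. The proof in [4] relies on the theory of [3]. It approximates both $f_C$ and $f_{C'}$ by functions on powersets, compares restrictions of the two approximations, and applies a completeness theorem to one and a soundness theorem for post-fixpoints to the other.

Our proof needs none of these ingredients. We raise $\mu f_{C'}$ by the least constant that makes it dominate $\mu f_C$ *at the switched positions*. Since the strategies agree elsewhere, minimality of $\mu f_C$ forces domination everywhere. Stability makes the domination strict at the switched positions, so the constant must be zero. This is Lemma 3.5, our main contribution.

For iteration from above the termination argument of [4] is already short, but the algorithm uses a minimality test imported from [3]. We prove that test too, by condensing the argument of [3], and claim no new idea for it. The proof from below does not depend on it.

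We fix notation in §2 and prove both theorems in §3. In §4 we observe that the new argument also covers energy games with infinite values. Related work is discussed in §5.

## 2 Preliminaries on chains and fixpoints

Throughout, $Y$ is a non-empty finite set and $\mathbb M$ is a complete MV-chain with at least two elements. (In the excluded cases $\mathbb M^Y$ is a single point.) By Chang's representation [6], every MV-chain is an interval $[0,\top]$ in a totally ordered abelian group, with
$$x\oplus y=\min\{x+y,\top\},\qquad x\ominus y=\max\{x-y,0\}.$$
The standard examples are $[0,1]$ and $\{0,\dots,k\}$. We write $\sqsubseteq$ for the order and $+,-$ for the untruncated group operations. For $x,y,\delta\in\mathbb M$ we have
$$x\ominus y\sqsubseteq\delta\iff x\sqsubseteq y\oplus\delta,\qquad\qquad y\oplus(x\ominus y)=\max\{x,y\}.\tag{1}$$

The order, the meet $\sqcap$ and the operations extend pointwise to $\mathbb M^Y$, and $a\sqsubset b$ means $a\sqsubseteq b$ and $a\ne b$. An element $\delta\in\mathbb M$ also denotes a constant function, while $\delta_S$ equals $\delta$ on $S\subseteq Y$ and $0$ elsewhere.

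Let $\|a\|=\max_y a(y)$. For $Z$ finite, $g:\mathbb M^Y\to\mathbb M^Z$ is *non-expansive* if $\|g(a)\ominus g(b)\|\sqsubseteq\|a\ominus b\|$ for all $a,b$. By (1), this says precisely that, for all $a,b\in\mathbb M^Y$ and $\delta\in\mathbb M$,
$$a\sqsubseteq b\oplus\delta\quad\Longrightarrow\quad g(a)\sqsubseteq g(b)\oplus\delta.\tag{2}$$
The case $\delta=0$ is monotonicity. Condition (2) can be checked separately for each coordinate of $g$.

The only fixpoint theorem we use is that of Knaster and Tarski [13]. A monotone endo-function $g$ of a complete lattice has a least fixpoint $\mu g$ and a greatest fixpoint $\nu g$. Moreover, $\mu g\sqsubseteq c$ for every *pre-fixpoint* $c$, i.e., whenever $g(c)\sqsubseteq c$. Dually, $c\sqsubseteq\nu g$ whenever $c\sqsubseteq g(c)$.

## 3 Correctness of generalized strategy iteration

### 3.1 Decompositions and improvements

The following notions are those of [4].

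**Definition 3.1 (decomposition, strategy).** A *min-decomposition* of $f:\mathbb M^Y\to\mathbb M^Y$ assigns to each $y\in Y$ a non-empty finite set $H(y)$ of monotone functions $\mathbb M^Y\to\mathbb M$, called *options*, such that
$$f(a)(y)=\min_{h\in H(y)}h(a)\qquad\text{for all }a\in\mathbb M^Y.$$
A *max-decomposition* has $\max$ in place of $\min$. A *strategy* $C$ selects some $C(y)\in H(y)$ for each $y$, and we set $f_C(a)(y)=C(y)(a)$.

There are finitely many strategies, and each $f_C$ is monotone.

**Definition 3.2 (improvement).** Let $C,C'$ be strategies and $a=\mu f_C$.

- In a min-decomposition, $C'$ is a *min-improvement* of $C$ if $f_{C'}(a)\sqsubset a$.
- In a max-decomposition, $C'$ is a *stable max-improvement* of $C$ if $a\sqsubset f_{C'}(a)$ and, in addition, $a(y)\sqsubset f_{C'}(a)(y)$ for every $y$ with $C'(y)\ne C(y)$.

### 3.2 Iteration from above

The first algorithm of [4] is the following.

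> **Algorithm A.** Start with any strategy $C$ in a min-decomposition, and repeat:
>
> (a) Compute $a=\mu f_C$.
>
> (b) If $C$ has a min-improvement, replace $C$ by any such improvement.
>
> (c) Otherwise, if $a\ne\mu f$, take a pre-fixpoint $c\sqsubset a$ of $f$. Replace $C$ by any strategy $C'$ such that each $C'(y)$ minimises $h(c)$ over $h\in H(y)$.
>
> (d) Otherwise stop and return $a$.

Step (c) must be performed without knowing $\mu f$, and this is the purpose of the test from [3]. Let $f$ be non-expansive, let $a$ be a fixpoint of $f$, and put $[Y]^a=\{y\mid a(y)\ne0\}$. For $0\sqsubset\delta\in\mathbb M$ and $S\subseteq[Y]^a$, define
$$F_\delta(S)=\{y\in [Y]^a\mid f(a\ominus\delta_S)(y)\sqsubseteq a(y)-\delta\}.$$
Each $F_\delta$ is monotone in $S$. If $0\sqsubset\varepsilon\sqsubseteq\delta$, then $a\ominus\varepsilon_S\sqsubseteq(a\ominus\delta_S)\oplus(\delta-\varepsilon)$, so (2) gives $F_\delta(S)\subseteq F_\varepsilon(S)$. Since $Y$ is finite, the functions $F_\delta$ thus form a finite chain. Its largest element, say $F_\iota$, equals $F_\delta$ for all $0\sqsubset\delta\sqsubseteq\iota$. This is the approximation $f^a_\#$ of [3, 4].

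**Lemma 3.3 (minimality test).** *Let $N=\nu F_\iota$. Then $a=\mu f$ if and only if $N=\emptyset$. If $N\neq\emptyset$, then $a\ominus\iota_N$ is a pre-fixpoint of $f$ strictly below $a$.*

*Proof.* Suppose that $N\ne\emptyset$, and put $c=a\ominus\iota_N\sqsubset a$. For $y\in N=F_\iota(N)$ we have $f(c)(y)\sqsubseteq a(y)-\iota\sqsubseteq c(y)$. For $y\notin N$ we have $f(c)(y)\sqsubseteq f(a)(y)=c(y)$. Hence $c$ is a pre-fixpoint, and $\mu f\sqsubseteq c\sqsubset a$.

Conversely, suppose that $b=\mu f\sqsubset a$. Let $\delta\sqsupset\varepsilon$ be the two largest elements of the set $\{0\}\cup\{a(y)-b(y)\mid y\in Y\}$. Put $S=\{y\mid a(y)-b(y)=\delta\}\subseteq[Y]^a$ and $\theta=\delta-\varepsilon$. Then $a\ominus\theta_S\sqsubseteq b\oplus\varepsilon$, so by (2)
$$f(a\ominus\theta_S)(y)\sqsubseteq b(y)+\varepsilon=a(y)-\theta\qquad\text{for }y\in S.$$
Thus $S\subseteq F_\theta(S)\subseteq F_\iota(S)$, and therefore $\emptyset\ne S\subseteq N$. ∎

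**Theorem 3.4 (correctness from above).** *Let $f:\mathbb M^Y\to\mathbb M^Y$ be non-expansive. For any min-decomposition of $f$, every run of Algorithm A terminates and returns $\mu f$. Step (c) can be performed by means of Lemma 3.3.*

*Proof.* Let $a=\mu f_C$, so that $f(a)\sqsubseteq f_C(a)=a$. If $f(a)\neq a$, a strategy $C'$ selecting minimal options at $a$ satisfies $f_{C'}(a)=f(a)\sqsubset a$, and is a min-improvement. Hence step (c) is reached only when $a$ is a fixpoint of $f$, and Lemma 3.3 applies.

Let $C'$ be the next strategy. In step (b), $a$ is a pre-fixpoint of $f_{C'}$ but not a fixpoint, so $\mu f_{C'}\sqsubset a$. In step (c), $f_{C'}(c)=f(c)\sqsubseteq c$, so $\mu f_{C'}\sqsubseteq c\sqsubset a$. Hence no strategy occurs twice. The run therefore reaches step (d), where $a=\mu f$. ∎

### 3.3 Iteration from below

The second algorithm of [4] needs no test.

> **Algorithm B.** Start with any strategy $C$ in a max-decomposition. While $C$ has a stable max-improvement, replace $C$ by any such improvement. Return $\mu f_C$.

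Its termination rests on the next lemma, whose proof uses only (1), (2) and the Knaster–Tarski theorem.

**Lemma 3.5 (stable improvements raise the least fixpoint).** *If $C'$ is a stable max-improvement of $C$ and $f_{C'}$ is non-expansive, then $\mu f_C\sqsubset\mu f_{C'}$.*

*Proof.* Let $a=\mu f_C$ and $b=\mu f_{C'}$. The set $T=\{y\mid C'(y)\ne C(y)\}$ is non-empty, because $f_{C'}(a)\neq a$. Choose $z\in T$ for which $\delta=a(z)\ominus b(z)$ is largest, and put $p=b\oplus\delta$. Then $a\sqsubseteq p$ on $T$ by (1), and $f_{C'}(p)\sqsubseteq p$ by (2).

We claim that $a\sqcap p$ is a pre-fixpoint of $f_C$. By monotonicity, $f_C(a\sqcap p)$ lies below $f_C(a)=a$, and hence below $p$ on $T$. Outside $T$ it coincides with $f_{C'}(a\sqcap p)$, which lies below $f_{C'}(p)\sqsubseteq p$. This proves the claim.

By Knaster–Tarski, $a\sqsubseteq a\sqcap p\sqsubseteq p$. Stability at $z$ and (1) now give
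$$a(z)\;\sqsubset\; f_{C'}(a)(z)\;\sqsubseteq\; f_{C'}(p)(z)\;\sqsubseteq\; p(z)\;=\;\max\{a(z),b(z)\}.$$
So $a(z)\sqsubset b(z)$. Hence $\delta=0$ and $a\sqsubseteq p=b$, with strict inequality at $z$. ∎

**Theorem 3.6 (correctness from below).** *Let a max-decomposition of $f:\mathbb M^Y\to\mathbb M^Y$ be given. Every terminating run of Algorithm B returns $\mu f$. If the options are non-expansive, then every run terminates, and $\mu f=\max_C\mu f_C$.*

*Proof.* Let $a=\mu f_C$. From $f_C\sqsubseteq f$ we get $a\sqsubseteq f(a)$ and $f_C(\mu f)\sqsubseteq\mu f$, hence $a\sqsubseteq\mu f$. If $a\ne f(a)$, switch to an option that is maximal at $a$ at exactly those $y$ with $a(y)\sqsubset f(a)(y)$. This is a stable max-improvement. So the algorithm can stop only at a fixpoint of $f$ below $\mu f$, that is, at $\mu f$.

If the options are non-expansive, so is every $f_{C'}$. By Lemma 3.5 no strategy occurs twice, so every run terminates, and its last strategy attains $\mu f$. ∎

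The hypothesis on the options needs a comment. The printed statement in [4] asks only that $f$ be non-expansive and that the options be monotone. The proof there, however, applies to $f_C$ and $f_{C'}$ results that assume non-expansiveness, so the statement it establishes is Theorem 3.6. All decompositions in the applications of [4] have non-expansive options. Without this hypothesis the statement is false.

**Example 3.7 (monotone options do not suffice).** Let $Y$ be a singleton and $\mathbb M=\{0,1,2\}$. The non-expansive function $f(x)=\min\{x+1,2\}$ is the maximum of two monotone options:

| $x$ | $0$ | $1$ | $2$ |
|---|---|---|---|
| $h(x)$ | $1$ | $1$ | $1$ |
| $h'(x)$ | $0$ | $2$ | $2$ |
| $f(x)$ | $1$ | $2$ | $2$ |

We have $\mu h=1\sqsubset h'(1)$ and $\mu h'=0\sqsubset h(0)$, so each of the two strategies is a stable max-improvement of the other. Every run of Algorithm B alternates between them forever, and neither attains $\mu f=2$.

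## 4 Application: energy games

An energy game is played on a finite graph with vertex set $V=V_0\uplus V_1$ and integer edge weights $w$, in which every vertex has a successor. Its solution is the least fixpoint of a function $\bar{\mathcal E}$ on $(\mathbb N\cup\{\infty\})^V$. The value $\bar{\mathcal E}(a)(v)$ is the minimum (for $v\in V_0$) or the maximum (for $v\in V_1$) of
$$\max\{a(v')-w(v,v'),\,0\}$$
over the successors $v'$ of $v$. Since $\mathbb N\cup\{\infty\}$ is not an MV-chain, the game is first transformed in [4] into one with finite values.

The correctness proof from below no longer needs this transformation. Take one option per outgoing edge at $v\in V_1$, and the whole minimum as the only option at $v\in V_0$. Each option satisfies $h(b+\delta)\le h(b)+\delta$ for $\delta\in\mathbb N$. In the proof of Lemma 3.5, stability forces $a$ to be finite on $T$. Hence $\delta=\max_{y\in T}\max\{a(y)-b(y),0\}$ is a natural number, where a term with $b(y)=\infty$ counts as $0$. With $p=b+\delta$, the rest of that proof and the proof of Theorem 3.6 are unchanged.

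So Algorithm B is correct for $\bar{\mathcal E}$ itself. As observed in [4], this instance of the algorithm corresponds to the one of Brim and Chaloupka [5].

## 5 Conclusion

Both correctness theorems of [4] follow from the Knaster–Tarski theorem and the implication (2). From below, the approximation theory of [3] is replaced by the single pre-fixpoint $a\sqcap(b\oplus\delta)$. That theory keeps its algorithmic role from above, where it provides compositional rules for computing $f^a_\#$.

The closest precedent for our construction is due to Adjé, Gaubert and Goubault [1]. For two fixpoints $u,v$ of one order-preserving non-expansive map on $\mathbb R^d$, they use $\inf(v+t,u)$ to show that a locally minimal fixpoint is the least one. From this they obtain a policy iteration from above for piecewise affine maps. Lemma 3.5 applies such a meet to fixpoints of two different functions, with the shift determined by the switched positions alone.

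Extending an inequality from a subset to the whole space by taking a minimum is also the idea behind the domination principle in the potential theory of Markov chains [11]. Examining a position where the gap between two vectors is largest is a familiar device, used in [3] and, under the name maximality inheritance, in [12].

For particular classes of games, monotonicity of strategy improvement without a stopping assumption has been proved by probabilistic means. Chatterjee, de Alfaro and Henzinger [7] use proper strategies and value classes. Auger, Badin de Montjoye and Strozecki [2] use absorbing sets and concatenated strategies. Gawlitza and Seidl [8] study max-strategy iteration for monotone order-concave options, which may be expansive and so lie outside the present setting.

## References

[1] A. Adjé, S. Gaubert, E. Goubault. Computing the smallest fixed point of order-preserving nonexpansive mappings arising in positive stochastic games and static analysis of programs. *J. Math. Anal. Appl.* 410, 2014. arXiv:0806.1160.

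[2] D. Auger, X. Badin de Montjoye, Y. Strozecki. A generic strategy improvement method for simple stochastic games. *MFCS 2021*. arXiv:2102.04922.

[3] P. Baldan, R. Eggert, B. König, T. Padoan. Fixpoint theory – upside down. *Logical Methods in Computer Science* 19(2), 15:1–15:60, 2023. arXiv:2101.08184.

[4] P. Baldan, R. Eggert, B. König, T. Padoan. A lattice-theoretical view of strategy iteration. *CSL 2023*. Full version: arXiv:2207.09872.

[5] L. Brim, J. Chaloupka. Using strategy improvement to stay alive. *GandALF 2010*.

[6] C. C. Chang. A new proof of the completeness of the Łukasiewicz axioms. *Trans. Amer. Math. Soc.* 93, 74–80, 1959.

[7] K. Chatterjee, L. de Alfaro, T. A. Henzinger. Strategy improvement for concurrent reachability and safety games. arXiv:1201.2834, 2012.

[8] T. M. Gawlitza, H. Seidl. Numerical invariants through convex relaxation and max-strategy iteration. arXiv:1204.1147, 2012.

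[9] A. J. Hoffman, R. M. Karp. On nonterminating stochastic games. *Management Science* 12, 359–370, 1966.

[10] R. A. Howard. *Dynamic Programming and Markov Processes*. MIT Press, 1960.

[11] J. G. Kemeny, J. L. Snell, A. W. Knapp. *Denumerable Markov Chains*. 2nd edition, Springer, 1976.

[12] K. Phalakarn, Y. C. Tsai, I. Hasuo. Widest path games and maximality inheritance in bounded value iteration for stochastic games. arXiv:2508.06088, 2025.

[13] A. Tarski. A lattice-theoretical fixpoint theorem and its applications. *Pacific J. Math.* 5, 285–309, 1955.
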